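\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, enumerate, array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{On minimal log discrepancies computed by divisors of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

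\begin{abstract}
In every dimension, we show that minimal log discrepancies in $(0,1)$ cannot increase to a limit when the degrees of the computing divisors, and of their covering subvarieties of dimension at least $2$, tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are quasi-projective over $\bC$, and our terminology is that of \cite{KM}.

The {\it minimal log discrepancy} $\mld(X,B)$ of a klt pair $(X,B)$ is the minimum of the log discrepancies of the exceptional prime divisors over $X$. Shokurov's ACC conjecture \cite{Sho88} predicts that these numbers satisfy the ascending chain condition when the dimension is fixed and the coefficients of $B$ lie in a fixed DCC set. Equivalently, below each $a>0$ there should be an interval $(a-\delta,a)$ containing none of them. The case $a=1$ is the {\it $1$-gap conjecture}. Shokurov \cite{Sho04} reduced termination of flips to the pointwise form of the ACC conjecture and to the lower semicontinuity of minimal log discrepancies. The latter was recently proved by Landi \cite{Lan26}.

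The ACC conjecture is known for surfaces \cite{Ale93, Sho94}, toric pairs \cite{Bor97, Amb06}, and exceptional singularities \cite{HLS19}. For $3$-folds, the $1$-gap conjecture was proved in \cite{Jia21, LX21, HLL22}. There are also results in every dimension under boundedness assumptions: a fixed Gorenstein index \cite{Nak16}, a lower bound on local volumes \cite[Lemma~3.3]{HLQ24}, or a bounded family of sub-pairs \cite{CL26}. To our knowledge, even the $1$-gap conjecture is open in dimension $4$.

We approach the conjecture through the geometry of a divisor $E$ computing $\mld(X,B)<1$. After cutting by general hyperplanes, we may assume that the center of $E$ is a closed point. Let $Y\to X$ be the extraction of $E$ on which $-E$ is relatively ample. The {\it degree} of a subvariety $G\subset E$ is
$$
\deg G=(-E)^{\dim G}\cdot G.
$$
Denote by $\nu_d(E)$ the infimum of the degrees of the subvarieties of dimension at least $d$ through a very general point of $E$ (see Subsection~\ref{sub vol}). The next example shows that $\nu_2(E)$ is unbounded, even when the minimal log discrepancy stays away from $0$.

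\begin{example}\label{ex}
Let $n\geq3$ and let $r$ be a large integer.
\begin{enumerate}[(1)]
\item Let $X$ be the quotient singularity $\frac1r(1,\dots,1,-1)$ of dimension $n$, and let $B$ be the image of $(x_n=0)$ with coefficient $b\in(0,1)$. Then
$$\mld(X,B)=1-b+\frac{n-2+b}{r},$$
and it is computed by the exceptional divisor $E$ of the blow-up with weights $\frac1r(1,\dots,1,r-1)$. Here $E\simeq\bP(1,\dots,1,r-1)$ and $-E|_E\equiv\mathcal{O}(r)$. A subvariety of dimension at least $2$ is not contracted to a point by the projection to $\bP^{n-2}$, so $\nu_2(E)\geq r-1$. The local volumes of these singularities tend to $0$.

\item Let $X$ be $\frac1r(1,\dots,1,-n)$ with $r$ coprime to $n$. The blow-up with weights $\frac1r(1,\dots,1,r-n)$ gives a divisor $E$ with $\nu_2(E)\geq r-n$ whose log discrepancy is $1-\frac1r$. This divisor does not compute $\mld(X)$.
\end{enumerate}
\end{example}

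The numbers in (1) decrease to their limit, while those in (2) increase. Our main theorem says that the second behavior cannot occur for divisors computing the minimal log discrepancy. It needs no bound on indices, multiplicities or local volumes.

\begin{thm}\label{thm1}
Fix an integer $n\geq3$, a DCC set $I\subset[0,1]$, and $a\in(0,1]$. Then there are positive numbers $\delta$ and $V$ with the following property. Let $(X,B)$ be an $n$-dimensional klt pair with coefficients in $I$, and let $E$ be a divisor over a closed point which computes $\mld(X,B)<1$. Suppose that one of the following holds:
\begin{enumerate}[(1)]
\item $\nu_2(E)>V$;
\item $a=1$, $n\geq4$, and $\nu_3(E)>V$.
\end{enumerate}
Then $\mld(X,B)\notin(a-\delta,a)$.
\end{thm}

\begin{remark}
Theorem~\ref{thm1} is a partial result. It settles neither the ACC conjecture nor the $1$-gap conjecture, because it says nothing when $E$ is covered by subvarieties of bounded degree and of dimension at least $2$ (at least $3$, if $a=1$).
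\end{remark}

For a $4$-fold, $\nu_3(E)$ is just the degree of $E$, and without boundary the constants are explicit.

\begin{thm}\label{thm2}
Let $X$ be a klt $4$-fold and let $E$ be a divisor over a closed point which computes $\mld(X)<1$. If $\deg E>1$, then
$$
\mld(X)\leq\frac{12}{13}+\frac{16}{(\deg E)^{1/4}-1}.
$$
In particular, $\mld(X)\leq\frac{25}{26}$ whenever $\deg E\geq417^4$.
\end{thm}

Both theorems follow from a way of lowering the dimension which keeps the coefficients in a DCC set and keeps the minimal log discrepancy on the same side of $a$.

\begin{thm}\label{descent}
Let $(X,B)$ be an $n$-dimensional klt pair and let $E$ be a divisor over a closed point which computes $a_0=\mld(X,B)<1$. Let $2\leq d\leq n-1$ and $0<\delta<a_0$. Suppose that
$$
\nu_d(E)>\left(1+\frac{n^2(n-d)^2}{\delta}\right)^n.
$$
Then for every $a\in(a_0,1]$ there is a klt pair $(Z,B_Z)$ with $2\leq\dim Z\leq d$ such that each coefficient of $B_Z$ is either a coefficient of $B$ or $1-a$, and
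$$
a_0-\delta\leq\mld(Z,B_Z)<a.
$$
\end{thm}

Here is the idea. When the degree is large, there are functions of small order along $E$ which are very singular at a general point of $E$. We run a minimal model program with the linear system spanned by all these functions as a movable boundary. The connectedness lemma then prevents the center of $E$ on the output from being a point, so we can cut by hyperplanes and repeat.

Section~\ref{sec 2} collects the results that we quote. Section~\ref{sec 3} treats log canonical thresholds of spans of linear systems. Section~\ref{sec 4} constructs the model on which the center of $E$ has positive dimension, and Section~\ref{sec 5} deduces the three theorems.

\section*{\bf Notation}

The following symbols are used throughout. Here $P$ and $E$ are prime divisors over $X$, and the center of $E$ is a closed point.

\medskip
\begin{center}
{\footnotesize
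\begin{tabular}{ll}
\hline
$A_{X,\Delta}(P)$ & the log discrepancy of $P$ with respect to $(X,\Delta)$\\
$\mld(X,\Delta)$ & the infimum of $A_{X,\Delta}(P)$ over all $P$ exceptional over $X$\\
$\ord_P(D)$ & the coefficient of $P$ in the pullback of an $\bR$-Cartier divisor $D$\\
$\ord_P(\cL)$ & the minimum of $\ord_P(D)$ over the members of a linear system $\cL$\\
$\fa_m(E)$ & the ideal of functions of order at least $m$ along $E$\\
$\vol(E)$ & the volume of the valuation $\ord_E$\\
$\nu_d(E)$ & the infimum of the degrees of covering subvarieties of dimension $\geq d$\\
\hline
\end{tabular}}
\end{center}

\section{Preliminaries}\label{sec 2}

Boundaries have real coefficients. We use $A_{X,\Delta}$ and $\mld(X,\Delta)$ also when $\Delta$ is not effective, as long as $K_X+\Delta$ is $\bR$-Cartier. The exceptional locus of a log resolution is always taken to be a divisor.

\subsection{Volumes and degrees}\label{sub vol}
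Let $X$ be a normal affine variety of dimension $n$ with coordinate ring $R$, and let $E$ be a prime divisor over a closed point of $X$. Following \cite{ELS03}, set
$$
\vol(E)=\limsup_{m\to\infty}\frac{\dim_{\bC}R/\fa_m(E)}{m^n/n!}.
$$

Suppose that $(X,B)$ is klt and $A_{X,B}(E)<1$. By \cite[Corollary~1.4.3]{BCHM} we can extract $E$ alone. The resulting variety is of Fano type over $X$, so we can pass to the ample model of $-E$ over $X$. This gives a projective birational morphism $Y\to X$ whose only exceptional divisor is $E$ and for which $-E$ is $\bQ$-Cartier and relatively ample.

The precise definition of $\nu_d(E)$ is as follows. It is the supremum of all $V\geq0$ for which there is a countable union $\Sigma$ of proper closed subsets of $E\subset Y$ such that $\deg G\geq V$ for every subvariety $G\subset E$ with $G\not\subset\Sigma$ and $\dim G\geq d$.

\subsection{Linear systems as boundaries}
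Let $(X,\Delta)$ be a $\bQ$-factorial klt pair, $x\in X$ a closed point, and $\cL$ a non-empty finite-dimensional linear system of Weil divisors, possibly with fixed components. Set
$$
\lct_x(X,\Delta;\cL)=\inf_P\frac{A_{X,\Delta}(P)}{\ord_P(\cL)}\in(0,\infty],
$$
where $P$ runs over the prime divisors over $X$ whose centers contain $x$. If this infimum is finite, then it is attained on any log resolution of $(X,\Delta)$ and $\cL$. When $t\cL$ appears in a boundary, it stands for $\frac tq(D_1+\dots+D_q)$, where $q>t$ and the $D_i$ are general members of $\cL$.

\subsection{Auxiliary results}

\begin{lem}[{Kollár--Shokurov, \cite[Theorem~5.48]{KM}}]\label{conn}
Let $(X,\Delta)$ be a pair with $\Delta\geq0$, let $\mu:W\to X$ be a log resolution, and write $K_W+\Delta_W=\mu^*(K_X+\Delta)$. Then the union of the components of $\Delta_W$ with coefficient at least $1$ is connected in a neighborhood of each fiber of $\mu$.
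\end{lem}

\begin{lem}[{\cite[Lemma~5.17]{KM}}]\label{bertini}
Let $X$ be normal of dimension at least $3$, let $\Lambda$ be an $\bR$-divisor with $K_X+\Lambda$ $\bR$-Cartier, and let $H$ be a general hyperplane section. Then $\mld(H,\Lambda|_H)\geq\mld(X,\Lambda)$.
\end{lem}

\begin{prop}\label{known}
Let $I\subset[0,1]$ be a DCC set.
\begin{enumerate}[(1)]
\item The minimal log discrepancies of klt surface pairs with coefficients in $I$ satisfy the ACC (\cite{Ale93, Sho94}).
\item There is $\epsilon>0$ such that no klt $3$-fold pair with coefficients in $I$ has minimal log discrepancy in $(1-\epsilon,1)$ (\cite{HLL22}).
\item If $Z$ is a klt variety of dimension $2$ or $3$ and $\mld(Z)<1$, then $\mld(Z)\leq\frac{12}{13}$ (\cite{LX21}; for a surface, consider $Z\times\mathbb{A}^1$).
\end{enumerate}
\end{prop}

\section{Thresholds of spans of linear systems}\label{sec 3}

The following inequality is not new. For ideals on smooth varieties it is due to Demailly and Kollár \cite{DK01}, and on singular varieties it follows from the summation formula for multiplier ideals \cite{Tak06, JM08}. We need it for linear systems of Weil divisors, so we give a direct proof.

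\begin{lem}\label{subadd}
Let $(X,\Delta)$ be a $\bQ$-factorial klt pair and $x\in X$ a closed point. Let $\cL_1,\dots,\cL_k$ be linear subsystems of one complete linear system, and let $\cL$ be their span. Then
$$
\lct_x(X,\Delta;\cL)\leq\sum_{i=1}^k\lct_x(X,\Delta;\cL_i).
$$
\end{lem}

\begin{proof}
By induction it is enough to treat $k=2$. We may assume that both numbers $c_i=\lct_x(X,\Delta;\cL_i)$ are finite. Set $c=c_1+c_2$ and suppose that $\lct_x(X,\Delta;\cL)>c$.

Take a common log resolution $\mu:W\to X$ and write
$$
K_W+\Delta_W=\mu^*(K_X+\Delta),\qquad \mu^*\cL_i=\cM_i+F_i,\qquad \mu^*\cL=\cM+F,
$$
where $\cM_1,\cM_2,\cM$ are base point free and $F_1,F_2,F$ are effective $\bQ$-divisors. Then $G_i=F_i-F$ is effective, and $\cM$ is spanned by $\cM_1+G_1$ and $\cM_2+G_2$. Since $\cM$ is base point free, $G_1$ and $G_2$ have disjoint supports. After shrinking $X$ around $x$, every component of $\Delta_W$, $F_1$ and $F_2$ meets $\mu^{-1}(x)$. Then all coefficients of $\Delta_W+cF$ are less than $1$.

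For $\lambda\in[0,c]$, consider the pair $(X,\Delta+\lambda\cL_1+(c-\lambda)\cL_2)$. The components of its crepant pullback to $W$ with coefficient at least $1$ are those with coefficient at least $1$ in
$$
\Delta_W+cF+\lambda G_1+(c-\lambda)G_2.
$$
Denote their union by $N_\lambda$. Each component of $N_\lambda$ lies in $G_1$ or in $G_2$. Moreover $N_\lambda\neq\emptyset$, because $\lambda\geq c_1$ or $c-\lambda\geq c_2$.

Let $J_i$ be the set of those $\lambda$ for which $N_\lambda$ has a component in $G_i$. The sets $J_1$ and $J_2$ are closed and cover $[0,c]$, with $c\in J_1$ and $0\in J_2$. So they have a common point $\lambda$. For this $\lambda$, the set $N_\lambda$ is disconnected near $\mu^{-1}(x)$, contradicting Lemma~\ref{conn}.
\end{proof}

\section{A criterion for the center to have positive dimension}\label{sec 4}

This section is devoted to the following proposition.

\begin{prop}\label{key}
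Let $(X,\Delta)$ be an affine klt pair of dimension $n\geq2$, and let $E$ be a prime divisor over a closed point $x\in X$ with $A_{X,\Delta}(E)\leq1$. Let $c,\gamma,\theta$ be positive numbers such that $c+\gamma\leq\mld(X,\Delta)$ and $\theta\leq1$. Suppose that
$$
\vol(E)>\left(1+\frac{n^2}{\theta\gamma}\right)^n.
$$
Then there is a projective birational morphism $f:X'\to X$, with $X'$ $\bQ$-factorial and with reduced exceptional divisor $S$, such that:
\begin{enumerate}[(1)]
\item for $\Delta'=f^{-1}_*\Delta+(1-c)S$, the pair $(X',\Delta')$ is klt and $\mld(X',\Delta')\geq c$;
\item $\ord_E(S)<\theta$, and in particular $E$ is exceptional over $X'$;
\item the center of $E$ on $X'$ has positive dimension.
\end{enumerate}
\end{prop}

We keep these hypotheses for the rest of the section. Note that $c<1$.

\subsection{A linear system of small order along $E$}\label{sub system}
Let $R$ be the coordinate ring of $X$. Fix a smooth model $Y_0\to X$ on which $E$ is a smooth divisor. Choose $\eta$ with
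$$
\vol(E)^{-1/n}<\eta<\left(1+\frac{n^2}{\theta\gamma}\right)^{-1}.
$$
By the first inequality, there is a positive integer $m$ such that $N=\lceil m/\eta\rceil$ satisfies
\begin{equation}\label{count}
\dim R/\fa_m(E)>\binom{N+n-1}{n}.
\end{equation}
Set $t=n/(N-m)$. By the second inequality,
\begin{equation}\label{small}
ntm\leq\frac{n^2\eta}{1-\eta}<\theta\gamma.
\end{equation}

Let $U\subset R$ be a vector space complement of $\fa_m(E)$. Every non-zero element of $U$ has order less than $m$ along $E$. Consider the closed set
$$
\{(y,[s])\in E\times\bP(U)\mid\mult_y(s)\geq N\},
$$
where $s$ is viewed as a function on $Y_0$. Having multiplicity at least $N$ at $y$ imposes at most $\binom{N+n-1}{n}$ linear conditions on $s$, so this set maps onto $E$ by \eqref{count}. Fix an irreducible component $T$ of it which dominates $E$.

Let $U_0\subset U$ be the span of all $s$ with $(y,[s])\in T$ for some $y$. Let $U_1\subset R$ be a finite-dimensional space generating $\mathfrak{m}_x^N$. Every element of $U_1$ has multiplicity at least $N$ at every point of $E$. Denote by $\cL$ the linear system given by $U_0+U_1$ and by $\fb$ its base ideal. Then $\fb$ is $\mathfrak{m}_x$-primary and
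\begin{equation}\label{ordb}
\ord_E(\fb)<m.
\end{equation}
For $(y,[s])\in T$, denote by $\cL_s\subset\cL$ the subsystem given by $\bC s+U_1$.

\subsection{The minimal model}\label{sub mmp}
Let $g:W\to X$ be a log resolution of $(X,\Delta)$ and $\fb$, with reduced exceptional divisor $S_W$. Write $g^*\cL=\cM+F$, where $\cM$ is base point free and $F$ is exceptional. Set
$$
\Delta_W=g^{-1}_*\Delta+(1-c)S_W.
$$
The pair $(W,\Delta_W+nt\cM)$ is klt. Since $g$ is birational, this pair has a $\bQ$-factorial minimal model $f:X'\to X$ over $X$ by \cite[Theorem~1.2]{BCHM}. Denote by $S$, $\Delta'$, $\cM'$, $F'$ the pushforwards of $S_W$, $\Delta_W$, $\cM$, $F$ to $X'$. Thus $f^*\cL=\cM'+F'$.

The model $X'$ is a minimal model for every choice of general members of $\cM$, as these choices are $\bR$-linearly equivalent. Given a prime divisor $P$ over $X$, we may choose the members so that they do not contain the center of $P$ on $W$. Log discrepancies do not decrease on passing to a minimal model, so
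\begin{equation}\label{mono}
A_{X',\Delta'}(P)-nt\ord_P(\cM')\geq A_{W,\Delta_W}(P)>0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key}(1)(2)]
By \eqref{mono}, $(X',\Delta')$ is klt. Let $P$ be exceptional over $X'$, hence also over $X$. If the center of $P$ on $W$ lies in $S_W$, then
$$
A_{W,\Delta_W}(P)\geq c\ord_P(S_W)\geq c,
$$
because $(W,g_*^{-1}\Delta+S_W)$ is lc. Otherwise $A_{W,\Delta_W}(P)=A_{X,\Delta}(P)\geq c$. Together with \eqref{mono}, this proves (1).

For (2), note that
$$
K_{X'}+\Delta'+nt\cM'\equiv_X\sum_{P\subset S}\big(A_{X,\Delta}(P)-c-nt\ord_P(\fb)\big)P.
$$
The left hand side is nef over $X$. By the negativity lemma, each component $P$ of $S$ satisfies
$$
nt\ord_P(\fb)\geq A_{X,\Delta}(P)-c\geq\gamma.
$$
In other words, $\gamma S\leq ntF'$. Each member of $f^*\cL$ contains $F'$, so \eqref{ordb} gives
\begin{equation}\label{ordF}
\ord_E(F')<m.
\end{equation}
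Hence $\gamma\ord_E(S)<ntm<\theta\gamma$ by \eqref{small}.
\end{proof}

\subsection{The center of $E$}

\begin{proof}[Proof of Proposition~\ref{key}(3)]
Suppose that the center of $E$ on $X'$ is a closed point $x'$.

\medskip

{\bf Step 1.} For general $(y,[s])\in T$, the system $\cM'_s=f^*\cL_s-F'$ satisfies
\begin{equation}\label{each}
\lct_{x'}(X',\Delta';\cM'_s)\leq t.
\end{equation}

Since $T$ dominates $E$, the point $y$ is general in $E$. So $Y_0\dashrightarrow X'$ is a morphism near $y$, and near $y$ both the crepant pullback of $\Delta'$ and the pullback of $F'$ are multiples of $E$. Let $E_y$ be the exceptional divisor of the blow-up of $y\in Y_0$. Its center on $X'$ is $x'$.

The divisor $K_{X'}+\Delta'-f^*(K_X+\Delta)$ is effective, because $c\leq\mld(X,\Delta)$. Therefore
$$
A_{X',\Delta'}(E_y)=A_{X',\Delta'}(E)+n-1\leq A_{X,\Delta}(E)+n-1\leq n.
$$
On the other hand, by \eqref{ordF},
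$$
\ord_{E_y}(\cM'_s)\geq N-\ord_E(F')\geq N-m.
$$
As $t=n/(N-m)$, we get \eqref{each}.

\medskip

{\bf Step 2.} There are $(y_1,[s_1]),\dots,(y_n,[s_n])\in T$ satisfying \eqref{each} such that the span $\mathcal{N}$ of $\cM'_{s_1},\dots,\cM'_{s_n}$ has the same threshold at $x'$ as $\cM'$.

Take a resolution $h:W'\to X'$ which also dominates $W$. The pullback $\cM_{W'}$ of $\cM$ is base point free. Every subspace of $U_0+U_1$ defines a subsystem of $\cM_{W'}$. Given $s_1,\dots,s_i$, let $Z_i$ be the intersection of $h^{-1}(x')$ with the base locus of the subsystem defined by $U_1+\bC s_1+\dots+\bC s_i$. Then $\dim Z_0\leq n-1$.

Let $p\in Z_i$. All sections from $U_1$ vanish at $p$, so some section from $U_0$ does not. The space $U_0$ is spanned by the family $T$, and $T$ is irreducible. Hence for general $(y,[s])\in T$ the section defined by $s$ does not vanish at $p$. Applying this to one point of each component of $Z_i$, we see that a general choice of $(y_{i+1},[s_{i+1}])$ gives $\dim Z_{i+1}<\dim Z_i$ whenever $Z_i\neq\emptyset$. Thus $Z_n=\emptyset$.

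Since $h$ is proper, the last subsystem is base point free over a neighborhood of $x'$. So $h^*\mathcal{N}$ and $h^*\cM'$ have the same fixed part and free movable parts over that neighborhood. This proves the claim.

\medskip

{\bf Step 3.} By the first two steps and Lemma~\ref{subadd},
$$
\lct_{x'}(X',\Delta';\cM')=\lct_{x'}(X',\Delta';\mathcal{N})\leq nt.
$$
A divisor attaining this threshold violates \eqref{mono}. Hence the center of $E$ on $X'$ is not a point.
\end{proof}

\section{Proof of main results}\label{sec 5}

\subsection{Lowering the dimension}
We apply Proposition~\ref{key} repeatedly. After the first step $E$ need not compute the minimal log discrepancy of the new pair. We therefore carry two divisors along: a boundary $\Delta_j$, which gives the lower bound in Theorem~\ref{descent}, and the crepant pullback $\Lambda_j$ of $B$, which gives the upper bound.

\begin{proof}[Proof of Theorem~\ref{descent}]
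We may assume that $X$ is affine, with coordinate ring $R$. Set
$$
k=n-d,\qquad V=\left(1+\frac{n^2k^2}{\delta}\right)^n.
$$
Let $Y\to X$ be as in Subsection~\ref{sub vol}. Choose a countable union $\Sigma$ of proper closed subsets of $E\subset Y$ such that $\deg G>V$ whenever $G\not\subset\Sigma$ and $\dim G\geq d$.

Fix $r>0$ such that $rE$ is Cartier. The values of $\ord_E$ on $R\setminus\{0\}$ form a semigroup generating $\mathbb{Z}$, so there are $h_1,\dots,h_r\in R$ with $\ord_E(h_i)\equiv i\pmod r$. Enlarge $\Sigma$ so that it contains the points of $E$ at which $Y$ or $E$ is singular, and the intersections of $E$ with the other components of the divisors of the $h_i$ on $Y$.

\medskip

{\bf Step 1.} The inductive data.

We construct normal affine varieties $X_j$ of strictly decreasing dimensions $n_j\geq2$, with morphisms to $X$. Each comes with a prime divisor $E_j$ over a closed point, and with divisors $B_j$, $S_j$, $\Lambda_j$, $\Delta_j$ such that $S_j$, $K_{X_j}+B_j$, $K_{X_j}+\Lambda_j$, $K_{X_j}+\Delta_j$ are $\bR$-Cartier. We require the following:
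\begin{enumerate}[(a)]
\item the coefficients of $B_j$ are among those of $B$, the divisor $S_j$ is reduced and has no common component with $B_j$, and
$$\Lambda_j\leq B_j+(1-a_0)S_j\leq\Delta_j;$$
\item $\mld(X_j,\Lambda_j)=A_{X_j,\Lambda_j}(E_j)=a_0$;
\item $(X_j,\Delta_j)$ is klt and $\mld(X_j,\Delta_j)\geq a_0-j\delta/k$;
\item $\ord_{E_j}(S_j)\leq j/k$, with strict inequality if $j>0$;
\item on a smooth model of $X_j$, a neighborhood of the generic point of $E_j$ is identified over $X$ with a locally closed subvariety of $Y$ meeting $E$ transversally along $E_j$, and the closure $G_j\subset E$ of the image of $E_j$ is not contained in $\Sigma$.
\end{enumerate}
We start with $X_0=X$, $E_0=E$, $S_0=0$, and $B_0=\Lambda_0=\Delta_0=B$. We stop as soon as $n_j\leq d$. So suppose that the data are given for $j$ and that $n_j>d$. Then $j\leq k-1$.

\medskip

{\bf Step 2.} We have $\vol(E_j)\geq\deg G_j>V$.

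The second inequality holds because $\dim G_j=n_j-1\geq d$. For the first, let $m$ be a large multiple of $r$. By Serre vanishing, the restriction map
$$
\fa_m(E)=H^0(Y,-mE)\longrightarrow H^0(G_j,-mE|_{G_j})
$$
is surjective. By (e), a function with non-zero image has order exactly $m$ along $E_j$. Hence
$$
\dim\fa_m(E_j)/\fa_{m+1}(E_j)\geq h^0(G_j,-mE|_{G_j})=\frac{\deg G_j}{(n_j-1)!}\,m^{n_j-1}+O(m^{n_j-2}).
$$
We have $\ord_{E_j}(h_i)=\ord_E(h_i)$ by the choice of $\Sigma$. Multiplying by the $h_i$, we get the same asymptotic lower bound in every residue class modulo $r$. Summing over $m$ proves the claim.

\medskip

{\bf Step 3.} Passing from $j$ to $j+1$.

By (a) and (b), $A_{X_j,\Delta_j}(E_j)\leq a_0<1$. By (c) and Step~2, Proposition~\ref{key} applies to $(X_j,\Delta_j)$ and $E_j$ with
$$
c=a_0-\frac{(j+1)\delta}{k}>0,\qquad\gamma=\frac{\delta}{k},\qquad\theta=\frac1k.
$$
Let $f:X'\to X_j$, $S$, and $\Delta'$ be its output. Set
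$$
B'=f^{-1}_*B_j,\qquad S'=f^{-1}_*S_j+S,\qquad K_{X'}+\Lambda'=f^*(K_{X_j}+\Lambda_j).
$$
A component of $S$ has coefficient at most $1-a_0$ in $\Lambda'$ by (b), and coefficient $1-c\geq1-a_0$ in $\Delta'$. So (a) holds on $X'$. Property (b) holds on $X'$ because $\Lambda'$ is crepant and $E_j$ is still exceptional. Property (c) holds with index $j+1$ by Proposition~\ref{key}(1). Since $f^{-1}_*S_j\leq f^*S_j$, Proposition~\ref{key}(2) gives
$$
\ord_{E_j}(S')\leq\ord_{E_j}(S_j)+\ord_{E_j}(S)<\frac{j+1}{k}.
$$

Let $e$ be the dimension of the center of $E_j$ on $X'$. By Proposition~\ref{key}(2)(3), $1\leq e\leq n_j-2$. Take a log resolution $W\to X'$ of all these divisors on which $E_j$ appears. Let $H\subset X'$ be the intersection of $e$ very general hyperplanes, and let $H_W$ be its preimage in $W$. By Bertini's theorem $H$ is normal, $H_W\to H$ is a log resolution, and $H_W$ meets $E_j$ transversally in a non-empty set. Let $E_{j+1}$ be a component of $E_j\cap H_W$. It maps to a closed point of $H$. Let $X_{j+1}\subset H$ be an affine neighborhood of this point, and define $B_{j+1}$, $S_{j+1}$, $\Lambda_{j+1}$, $\Delta_{j+1}$ by restricting $B'$, $S'$, $\Lambda'$, $\Delta'$.

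By adjunction on $W$, the log discrepancies and orders of $E_{j+1}$ with respect to the restricted divisors equal those of $E_j$ on $X'$. Together with Lemma~\ref{bertini}, this gives (a)--(d) for $j+1$. The hyperplanes are very general, so $E_{j+1}$ lies in none of a prescribed countable collection of proper closed subsets of $E_j$. This gives (e).

\medskip

{\bf Step 4.} Conclusion.

The construction stops at some $j$ with $1\leq j\leq k$ and $2\leq n_j\leq d$. Set
$$
Z=X_j,\qquad B_Z=B_j+(1-a)S_j.
$$
By (a), $B_Z$ has the required coefficients and $0\leq B_Z\leq\Delta_j$. So by (c), $(Z,B_Z)$ is klt and $\mld(Z,B_Z)\geq a_0-\delta$. Also by (a), $\Lambda_j-B_Z\leq(a-a_0)S_j$. Therefore, by (b) and (d),
$$
A_{Z,B_Z}(E_j)=a_0+\ord_{E_j}(\Lambda_j-B_Z)\leq a_0+(a-a_0)\ord_{E_j}(S_j)<a.
$$
As $E_j$ is exceptional over $Z$, we get $\mld(Z,B_Z)<a$.
\end{proof}

\subsection{Proof of the gap theorems}

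\begin{proof}[Proof of Theorem~\ref{thm1}]
The set $I'=I\cup\{1-a\}$ satisfies the DCC. By Proposition~\ref{known}(1), there is $\delta\in(0,a/2)$ such that no klt surface pair with coefficients in $I'$ has minimal log discrepancy in $(a-2\delta,a)$. If $a=1$, then by Proposition~\ref{known}(2) we may assume the same for $3$-fold pairs. Set $V=(1+n^4/\delta)^n$.

Suppose that $a_0=\mld(X,B)$ lies in $(a-\delta,a)$. Then $\delta<a_0$. Apply Theorem~\ref{descent} with $d=2$ in case (1) and with $d=3$ in case (2). We obtain a klt pair of dimension between $2$ and $d$, with coefficients in $I'$, whose minimal log discrepancy lies in $[a_0-\delta,a)\subset(a-2\delta,a)$. This contradicts the choice of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Set $a_0=\mld(X)$. If the inequality fails, then we can choose $\delta$ with
$$
\frac{16}{(\deg E)^{1/4}-1}<\delta<a_0-\frac{12}{13}.
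$$
Then $\nu_3(E)=\deg E>(1+16/\delta)^4$. Apply Theorem~\ref{descent} with $n=4$, $d=3$, $B=0$, and $a=1$. We obtain a klt variety $Z$ of dimension $2$ or $3$ with $\frac{12}{13}<\mld(Z)<1$, contradicting Proposition~\ref{known}(3). The last assertion follows from $\frac{12}{13}+\frac{16}{416}=\frac{25}{26}$.
\end{proof}

\end{document}
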